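\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bF}{\mathbf F}
\newcommand{\bC}{\mathbf C}
\newcommand{\bN}{\mathbf N}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
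\newcommand{\cE}{\mathcal E}
\newcommand{\fp}{\mathfrak p}
\newcommand{\gc}{\mathbf{GC}^*}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Few Galois orbits of characters of the same degree]{Finite groups whose non-linear irreducible characters of the same degree lie in few Galois orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k$ we describe, modulo the Fitting subgroup and up to bounded index, the finite groups with at most $k$ Galois orbits of irreducible characters of each degree greater than $1$. The case $k=1$ is due to Dolfi and Yadav. For solvable groups our bounds have the right order of magnitude. We also show that the derived length, which is at most $3$ for $k=1$, is unbounded for $k=2$.
\end{abstract}

\maketitle

\section{Introduction}

The finite groups in which no non-linear character degree is repeated were determined by Berkovich, Chillag and Herzog \cite{BCH}. Some repetitions are forced by Galois conjugation, and Dolfi, Navarro and Tiep \cite{DNT} and then Dolfi and Yadav \cite{DY} studied the groups in which there are no others. Here we allow a bounded number of further repetitions.

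Let $\cG$ be the Galois group over $\Q$ of the field generated by all roots of unity. For a finite group $G$, let $g(G)$ be the maximum, over all $d>1$, of the number of $\cG$-orbits on
$$\{\chi\in\Irr(G)\mid \chi(1)=d\}.$$
Theorem~A of \cite{DY} lists the groups with $g(G)\le1$. They are the abelian groups, certain $p$-groups of class $2$, certain Frobenius groups and twelve perfect groups. In all of them the quotient $G/\bF(G)$ by the Fitting subgroup is cyclic or of bounded order, and the solvable ones have derived length at most $3$.

We prove a structure theorem for every value of $g(G)$. A quantity is called \emph{$k$-bounded} if it is bounded above by a function of $k$ alone.

\begin{thmA}
Let $G$ be a finite group with $g(G)\le k$. Then $G/\bF(G)$ has a normal subgroup $H$ of $k$-bounded index such that $H'/\bZ(H')$ is a direct product of a $k$-bounded number (possibly zero) of simple groups $S$. Moreover, for each such $S$:
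\begin{description}
\item[(a)] $S$ is isomorphic to $\PSL_2(q)$, $Sz(q)$ or ${}^2G_2(q)$ for some $q$;
\item[(b)] the number of divisors of $|S|$ coprime to $q$ is $k$-bounded.
\end{description}
\end{thmA}

The conditions on $S$ cannot be strengthened: if a simple group $S$ satisfies (a) and (b), then $g(S)$ is $k$-bounded, and infinitely many groups $\PSL_2(p)$ satisfy (b) with one and the same bound.

For solvable groups we obtain polynomial bounds. We write $\bF_i(G)$ for the terms of the ascending Fitting series, and logarithms are to the base $2$.

\begin{thmB}
There is an absolute constant $c$ such that, if $G$ is a finite solvable group with $g(G)\le k$ and $k\geq2$, then:
\begin{description}
\item[(a)] $G/\bF(G)$ has a metabelian normal subgroup of index at most $k^c$ and of rank at most $c\log k$;
\item[(b)] $|G:\bF_3(G)|\le k^c$;
\item[(c)] the Fitting height of $G$ is at most $c(1+\log\log k)$.
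\end{description}
The bounds in {\rm(b)} and {\rm(c)} are best possible, apart from the value of $c$.
\end{thmB}

If there are infinitely many Mersenne primes, then ``metabelian'' cannot be replaced by ``abelian'' in (a), even for $k=2$.

In view of \cite{DY}, one would hope to bound the derived length too. This is impossible as soon as a second orbit is allowed.

\begin{thmC}
There are finite groups $G$ of odd order and of arbitrarily large derived length with $g(G)=2$.
\end{thmC}

To our knowledge, no structure theorem for the groups with $g(G)\le k$ was known for any $k\ge2$. If one counts characters rather than Galois orbits, and includes the linear ones, then Moret\'o \cite{Mo} and Craven \cite{Cr} proved that the largest multiplicity of a degree bounds $|G|$, and Mart\'inez Madrid \cite{MM} classified the groups of multiplicity $2$. Our hypothesis is much weaker, since Galois orbits can be arbitrarily long. We stress that Theorems A and B do not reprove the explicit list of \cite{DY} for $k=1$, and that we do not determine the structure of $\bF(G)$ itself.

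Several ideas come from earlier work. The passage from a group to its composition factors follows \cite{Mo} and \cite{DNT}. Counting orbits on a module through a system of imprimitivity is the method of Keller \cite{Ke} for class numbers; the additional point here is to show that few orbit lengths occur (Proposition~\ref{count}). The groups in Theorem~C come from a $p$-adic quaternion algebra. Barnea, Camina, Ershov and Lewis \cite{BCEL} found such algebras in the related problem of covering a group by conjugates of few cyclic subgroups. Theorem~A depends on the Classification of Finite Simple Groups.

\section{Preliminaries}

Except in the proof of Theorem~C, all groups are finite. Our notation for characters is that of \cite{Is}. Throughout, $k\ge2$ and ``bounded'' means ``$k$-bounded''. The letters $b,b_1,\dots$ denote bounded quantities, not always the same ones. We write $\tau(x)$ for the number of divisors of $x$. Recall that $\tau(xy)\le\tau(x)\tau(y)$ and that $\tau(x)=O_\eps(x^\eps)$ for every $\eps>0$.

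\begin{defi}
A group $G$ is a \emph{$\gc_k$-group} if $g(G)\le k$. A \emph{$k$-module} for a group $H$ is a non-zero, finite, faithful, completely reducible $H$-module $V$, possibly of mixed characteristic, such that $\bC_V(H)=0$ and $\Irr(V)\rtimes H$ is a $\gc_k$-group.
\end{defi}

We identify $V$ with $\Irr(\Irr(V))$. Then $\cG$ acts on $V$ by multiplication by integers coprime to $|V|$. The stabilizer of $v\in V$ in a subgroup $K$ of $H$ is denoted by $K_v$.

\begin{lem}\label{basic}
Let $D$ be a finite set of integers greater than $1$.
\begin{description}
\item[(a)] Factor groups of $\gc_k$-groups are $\gc_k$-groups.
\item[(b)] Let $N$ be a normal subgroup of a $\gc_k$-group $G$. The members of $\Irr(N)$ that lie under some $\chi\in\Irr(G)$ with $\chi(1)\in D$ form at most $k|D|$ orbits under $G\times\cG$.
\item[(c)] Let $V$ be a $k$-module for $H$. The pairs $(v,\psi)$ with $v\in V$, $\psi\in\Irr(H_v)$ and $|H:H_v|\psi(1)\in D$ form at most $k|D|$ orbits under $H\times\cG$.
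\end{description}
\end{lem}

\begin{proof}
Part (a) is clear, and (b) follows from Clifford's theorem. For (c), extend $v$ to the linear character $\hat v$ of $\Irr(V)\rtimes H_v$ that is trivial on $H_v$. Inducing $\hat v\psi$ gives a $\cG$-equivariant bijection from the $H$-orbits of pairs onto the irreducible characters of $\Irr(V)\rtimes H$ (\cite[(6.11), (6.17)]{Is}).
\end{proof}

\begin{lem}\label{socle}
Let $G$ be a $\gc_k$-group. Write the socle of $G/\Phi(G)$ as a direct product of minimal normal subgroups, and let $M_1,\dots,M_u$ be the non-central ones among them. Then $\bF(G)=\bigcap_i\bC_G(M_i)$. If $M_i$ is abelian, then $M_i\rtimes G/\bC_G(M_i)$ is a factor group of $G$, so $\Irr(M_i)$ is a $k$-module for $G/\bC_G(M_i)$. If $G$ is solvable and not nilpotent, then $\Irr(M_1\times\dots\times M_u)$ is a $k$-module for $G/\bF(G)$.
\end{lem}

\begin{proof}
By Gasch\"utz's theorems (\cite[III.4]{H}), $\bF(G)/\Phi(G)$ is the product of the abelian minimal normal subgroups of $G/\Phi(G)$, and it has a complement. The centralizer of the socle in this complement is normal in $G/\Phi(G)$ and meets the socle trivially, so it is trivial. All the assertions follow.
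\end{proof}

\begin{thm}[{\cite[Corollary 1.5]{Ma}, \cite[Theorem 1]{BP}}]\label{perm}
For every $d\ge4$ there is a number $a\ge1$ with the following property. If $P\le\Sym(n)$ has no alternating composition factor of degree greater than $d$, then $|P|\le2^{an}$ and $P$ has at least $2^{n/a}$ orbits on the subsets of $\{1,\dots,n\}$.
\end{thm}

Next we recall the standard analysis of primitive linear groups (compare \cite{GMP} and \cite{MW}). Let $X\le\GL(W)$ be irreducible and primitive, where $W$ is a vector space over $\F_p$. Choose a subfield $\F$ of $\End(W)$ that is maximal subject to being normalized by $X$, and set
$$|\F|=Q=p^m,\qquad e=\dim_\F W,\qquad A=\bC_X(\F),\qquad U=X\cap\F^\times .$$
So $X/A$ is cyclic of order dividing $m$. Let $F=\bF(A)$, let $L_1,\dots,L_t$ be the components of $A$, and let $E=L_1\cdots L_t$. Put $\beta(e)=e^{4\log e+2}$.

\begin{lem}\label{prim}
With this notation, the following hold.
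\begin{description}
\item[(a)] $\bC_A(FE)=U$ and $|A:\bC_A(F)|\le\beta(e)$.
\item[(b)] $t\le\log e$, and each $L_i$ has a faithful absolutely irreducible representation over $\F$ of degree at most $e$.
\end{description}
\end{lem}

\begin{proof}
Let $L\le A$ be normal in $X$, and let $\F[L]$ be its $\F$-span in $\End(W)$. This algebra is semisimple because $X$ is irreducible, and simple because $X$ is primitive. Its center is $\F$, by the maximality of $\F$. In particular, $L\le U$ if $L$ is abelian. Hence $\bC_A(FE)=\bZ(FE)=U$, $\bZ(F)=U$, and $F$ has class at most $2$.

Representatives of the cosets of $U$ in $F$ are eigenvectors for the conjugation action of $F$ on $\End_\F(W)$, and they afford distinct characters. Thus $|F:U|\le e^2$. As $A$ centralizes the cyclic group $U$, we get
$$|A:\bC_A(F)|\le|\Aut(F/U)|\,|\Hom(F/U,U)|\le\beta(e).$$

Each $\F[L_i]$ is semisimple, and its center lies in the center $\F$ of $\F[E]$. So it is a full matrix algebra over $\F$, of some degree $d_i\ge2$. These algebras commute with each other, whence $d_1\cdots d_t$ divides $e$.
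\end{proof}

Let $\cR$ be the family of simple groups $\PSL_2(q)$, $Sz(q)$ and ${}^2G_2(q)$. We close the section with some known facts about them.

\begin{lem}\label{rankone}
Let $S\in\cR$, where $q=r^f$ is sufficiently large and $r$ is prime.
\begin{description}
\item[(a)] $|\Aut(S)|\le q^8$, and $\Out(S)$ is abelian, $2$-generated and of order dividing $2f$. Every non-abelian simple section of $S$ is in $\cR$.
\item[(b)] The Steinberg character of $S$ has a rational-valued extension to $\Aut(S)$.
\item[(c)] $S$ has at most four classes of maximal tori $T$. Each $T$ has a cyclic subgroup of index at most $2$, one of them has order $q-1$ or $(q-1)/2$, and the product of their orders is $|S|_{r'}$ or $|S|_{r'}/2$. Each $\theta\in\Irr(T)$ with $\theta^2\ne1$ gives a non-linear character $\chi_\theta\in\Irr(S)$, whose degree depends only on $T$. All but at most ten irreducible characters of $S$ arise in this way. The map $\theta\mapsto\chi_\theta$ commutes with $\cG$, and the order of $\theta$ is determined by the $(\Aut(S)\times\cG)$-orbit of $\chi_\theta$.
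\item[(d)] If a perfect central extension of $S$ has a non-trivial absolutely irreducible representation of degree at most $e$ over a field of order $Q=p^m$, then $q\le Q^{\log(2e+1)}$.
\end{description}
\end{lem}

\begin{proof}
For (a) see \cite[Sections 2.5 and 6.5]{GLS}. For (b), subtract $1$ from the permutation character of $\Aut(S)$ on the Sylow $r$-subgroups of $S$. Part (c) is read off from the character tables (\cite{DM}, \cite{Su}, \cite{Wa}); the $\chi_\theta$ are, up to sign, the irreducible Deligne--Lusztig characters.

We prove (d). If $p\ne r$, then $e\ge(q-1)/2$ by \cite{LS}. Let $p=r$. By Steinberg's tensor product theorem, the module is uniquely a tensor product of Frobenius twists of basic modules, indexed by $\Z/f\Z$. As it is realized over $\F_{p^m}$, the set of positions of the non-trivial factors is invariant under translation by $m$. So there are at least $f/m$ such factors, and $e\ge2^{f/m}$.
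\end{proof}

\section{$\gc_k$-groups}

We begin with a notation for $k$-modules. Let $V$ be a $k$-module for $H$. Every irreducible module is induced from a primitive one, so we can write
$$V=W_1\oplus\dots\oplus W_n,$$
where $H$ permutes the $W_j$ and $\bN_H(W_j)$ induces an irreducible primitive group $X_j$ on $W_j$. We use the notation of Lemma~\ref{prim} with a subscript $j$, choosing the fields $\F_j$ so that they are permuted by $H$. Let $B$ be the kernel of the action of $H$ on $\{W_1,\dots,W_n\}$, and let $P=H/B$. Define
\begin{align*}
M&=\{h\in B\mid h|_{W_j}\in U_j\text{ for all $j$ with }e_j>1\},\\
M_0&=\{h\in B\mid h|_{W_j}\in U_j\text{ for all }j\},
\end{align*}
and put $s=|H:M|$. Both subgroups are normal in $H$. If $e_j=1$, then $X_j/U_j$ is cyclic. Hence $M_0$ and $M/M_0$ are abelian, of rank at most $n$.

Fix a non-zero $w\in W_1$. Let $\Omega$ be the set of vectors in $V$ whose first component is equal to $w$ (if $e_1=1$) or is non-zero (if $e_1>1$). Since $U_1$ consists of scalars, in both cases
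\begin{equation}\label{stab}
M_v\le M_w\qquad\text{for all }v\in\Omega .
\end{equation}
Finally, let $\nu$ be the number of $(H\times\cG)$-orbits on $V$ that meet $\Omega$.

Every subset of $\{1,\dots,n\}$ containing $1$ is the support of a vector in $\Omega$. Taking complements, we see that at least half of the $P$-orbits on subsets contain such a subset. So, if Theorem~\ref{perm} applies to $P$ with the constant $a$, then
\begin{equation}\label{lower}
2^{n}\le(2\nu)^a\qquad\text{and}\qquad|P|\le(2\nu)^{a^2}.
\end{equation}

The next result is the key to Theorems A and B. Note that its bound does not involve $|M|$, which may have arbitrarily many divisors.

\begin{pro}\label{count}
For every $\eps>0$ there is a number $c$, depending only on $\eps$, such that $\nu\le k^cs^\eps$.
\end{pro}

\begin{proof}
Call a quantity \emph{negligible} if for every $\eps>0$ it is at most $k^cs^\eps$, with $c$ depending only on $\eps$. So $k$ and $\tau(s)$ are negligible, and so are products and fixed powers of negligible quantities.

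Let $K=H_w$ and $\tilde K=\bN_H(\langle w\rangle)$. Consider the abelian groups
$$Z_2=M_0\cap K\qquad\text{and}\qquad Z_1=M_w/Z_2,$$
on both of which $\tilde K$ acts. By It\^o's theorem (\cite[(6.15)]{Is}), every character in $\Irr(Z_i)$ lies under some $\psi\in\Irr(K)$ whose degree divides $s$ (if $i=1$) or $s|Z_1|$ (if $i=2$). If $(h,\sigma)\in H\times\cG$ maps a pair $(w,\psi)$ to a pair $(w,\psi')$, then $h\in\tilde K$. As $K<H$, Lemma~\ref{basic}(c) shows that $\tilde K\times\cG$ has at most $\kappa_i$ orbits on $\Irr(Z_i)$, where
$$\kappa_1=k\tau(s)\qquad\text{and}\qquad\kappa_2=k\tau(s)\tau(|Z_1|).$$
Characters of different orders lie in different orbits, so
\begin{equation}\label{exp}
\tau(\exp Z_i)\le\kappa_i .
\end{equation}

We claim that the socle of $Z_i$ is a direct product of subgroups of prime order, each invariant under $M\cap\tilde K$. For $i=1$ this is clear, as $M/M_0$ is abelian. For $i=2$, the socle embeds in the product of the socles of the cyclic groups $U_j$. This product is a completely reducible $M$-module whose irreducible summands have prime order, and the claim follows.

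Let $\rho$ be the number of factors in such a decomposition. Every set of factors occurs as the set of those contained in the kernel of some character of $Z_i$. So $(M\cap\tilde K)\times\cG$ has at least $2^\rho$ orbits on $\Irr(Z_i)$. Since $|\tilde K:M\cap\tilde K|\le s$, we obtain
\begin{equation}\label{rho}
2^\rho\le s\kappa_i .
\end{equation}

For each prime $r$ dividing $|Z_i|$, let $d_r$ be the rank of the Sylow $r$-subgroup of $Z_i$. Then $\sum d_r=\rho$, and by \eqref{exp} there are at most $\log\kappa_i$ such primes. Given $\eps>0$, choose $\gamma>0$ with $d\le2^{\gamma+\eps d}$ for all $d\ge1$. By \eqref{exp} and \eqref{rho},
$$\tau(|Z_i|)\le\tau(\exp Z_i)\prod_rd_r\le\kappa_i^{1+\gamma}\,2^{\eps\rho}\le\kappa_i^{1+\gamma+\eps}s^\eps .$$
Hence $\tau(|Z_i|)$ is negligible whenever $\kappa_i$ is. Applying this first for $i=1$ and then for $i=2$, we find that $\tau(|M_w|)$ is negligible.

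For $v\in\Omega$, it follows from \eqref{stab} that $|H_v|$ divides $s|M_w|$. So the $H$-orbits meeting $\Omega$ have at most $\tau(s)\tau(|M_w|)$ different lengths, all greater than $1$. Lemma~\ref{basic}(c), with $\psi$ principal, gives $\nu\le k\tau(s)\tau(|M_w|)$, which is negligible.
\end{proof}

\begin{thm}\label{solvable}
If $H$ is solvable, then $s\le k^c$ and $n\le c\log k$ for an absolute constant $c$.
\end{thm}

\begin{proof}
Let $\nu_j\ge2$ be the number of orbits of $X_j\times\cG$ on $W_j$. Suppose that $e_j>1$, and drop the subscript from $X,U,\F,Q,m$ and $e$. By Lemma~\ref{prim}, $|X:U|\le m\beta(e)$. Each orbit of $X\times\cG$ is contained in an orbit of $X\F^\times$, so
$$\nu_j\ge\frac{Q^{e-1}}{|X:U|}\ge\frac{2^{m(e-1)}}{m\beta(e)} .$$
The right-hand side is at least $m\beta(e)$ for all but finitely many pairs $(m,e)$ with $e\geq2$. Therefore $|X_j:U_j|\le\nu_j^{c_1}$ for an absolute constant $c_1$.

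At least $\frac12\prod_{e_j>1}\nu_j$ orbits of $B\times\cG$ meet $\Omega$, and hence $\prod_{e_j>1}\nu_j\le2\nu|P|$. Using \eqref{lower} with $d=4$, we get
$$s\le|P|\prod_{e_j>1}|X_j:U_j|\le|P|\,(2\nu|P|)^{c_1}\le(2\nu)^{c_2}$$
with $c_2$ absolute. Proposition~\ref{count}, with $\eps=1/(2c_2)$, now gives $\nu\le k^{c_3}(2\nu)^{1/2}$. So $\nu\le2k^{2c_3}$, which bounds $s$ as required. The bound on $n$ follows from \eqref{lower}.
\end{proof}

We turn to non-solvable groups, starting with their composition factors.

\begin{pro}\label{factors}
Let $S$ be a non-abelian composition factor of a $\gc_k$-group $G$. Then either $|S|$ is bounded, or $S\in\cR$ and $|S|$ has a bounded number of divisors coprime to $q$.
\end{pro}

\begin{proof}
Put $o=|\Out(S)|$. We may assume that $N=S_1\times\dots\times S_t$ is minimal normal in $G$, with $S_1=S$. Let $1\ne\alpha\in\Irr(S)$, and choose an irreducible character $\theta$ of $\bN_G(S)/\bC_G(S)$ above $\alpha$. The inertia group of $\alpha\times1\times\dots\times1\in\Irr(N)$ lies in $\bN_G(S)$, so $\theta^G$ is irreducible. Its degree is $t\alpha(1)$ times a divisor of $o$. By Lemma~\ref{basic}(b):
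\begin{equation}\label{simple}
\begin{minipage}{0.8\textwidth}
the irreducible characters of $S$ of any given degree form at most $k\tau(o)$ orbits under $\Aut(S)\times\cG$.
\end{minipage}
\end{equation}
Thus $g(S)\le ko^2$. If $S\le\tilde S\le\Aut(S)$ and $\tilde S/S$ is abelian, then Clifford theory gives $g(\tilde S)\le ko^4$.

By \cite[Theorem 1.2]{Cr}, the largest multiplicity of a character degree of $\Sym(n)$ tends to infinity with $n$. As symmetric groups are rational, $|S|$ is bounded if $S$ is alternating. So we may assume that $S$ is of Lie type over $\F_q$, and we may disregard finitely many groups.

\medskip
Suppose first that $S\notin\cR$. Let $\tilde S$ be the corresponding group of adjoint type, and let $S^*$ be its dual, which is of simply connected type. Each semisimple class $x^{S^*}$ labels a semisimple character $\chi_x\in\Irr(\tilde S)$, whose degree is the part of $|S^*:\bC_{S^*}(x)|$ coprime to $q$ (\cite[Chapter 14]{DM}). If $\chi_x$ and $\chi_y$ are Galois conjugate, then $\langle x\rangle$ and $\langle y\rangle$ are conjugate in $S^*$ (\cite[Lemma 3.4]{SFT}). Since $\tilde S$ has at most $o$ linear characters, there are at most $ko^4$ classes of cyclic subgroups $\langle x\rangle$, with $x$ semisimple, whose centralizers have any given order. Recall also that, in the ambient algebraic group, the centralizer of an element $x$ of a maximal torus is connected. It is therefore determined by the set of roots that are trivial on $x$.

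We first bound the rank. Let $S^*$ be classical, with natural module of large dimension $D$; in characteristic $2$ we regard odd-dimensional orthogonal groups as symplectic. Choose an odd prime $l$ with $D/10\le l\le D/5$. A Levi subgroup of $S^*$ contains $\SL_l(q)\times\SL_l(q)$. Let $T_0=C\times C$ be the product of two Singer subgroups, where $C\le\F_{q^l}^\times$ has the odd order $u=(q^l-1)/(q-1)$. The eigenvalues of $(x,y)\in T_0$ on the natural module include $x$ and $y$, and all of them are of the form $x^{\pm q^i}$, $y^{\pm q^i}$ or $1$.

Embed $T_0$ in a maximal torus of the algebraic group. Every root is a quotient of two weights of the natural module. Moreover, $\gcd(u,q^i\pm1)$ divides $l$ for $0<i<l$. So a root that is non-trivial on $T_0$ is trivial on at most a proportion $l/u$ of $T_0$. There are at most $D^2$ roots, and $D^2l/u\le1/2$ for large $D$. Hence at least $u^2/2$ elements of $T_0$ have the same centralizer. Comparing eigenvalues, each element has at most $D^2$ conjugates in $T_0$. Also, a cyclic subgroup of $T_0$ has at most $u$ generators. We conclude that
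$$\frac{q^{D/10-1}}{2D^2}\le\frac{u}{2D^2}\le ko^4\le k(8D\log q)^4 .$$
This bounds $D$, so the rank of $S$ is bounded.

As $S\notin\cR$, some maximal torus $T$ of $S^*$ contains $C_u\times C_u$. Here $u=q+1$ if $S$ is unitary, and in all other cases we take $u=q-1$ and $T$ maximally split. So $T$ has at least $u$ cyclic subgroups. Their fusion in $S^*$ is controlled by the Weyl group, which has bounded order, and the elements of $T$ have a bounded number of centralizers. Thus $q-1\le b_1o^4\le b_2(\log q)^4$, and $|S|$ is bounded.

\medskip
Suppose finally that $S\in\cR$, with $q=r^f$ large. By \eqref{simple} and Lemma~\ref{rankone}(a) and (c), every maximal torus $T$ satisfies
$$\tau(\exp T)\le2+2k\tau(f).$$
By Zsigmondy's theorem, $q-1$ has at least $\tau(f)-3$ odd prime divisors. So $2^{\tau(f)-3}\le2+2k\tau(f)$, and $\tau(f)$ is bounded. Hence $\tau(|T|)$ is bounded for every $T$, and then so is $\tau(|S|_{r'})$.
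\end{proof}

By Proposition~\ref{factors} and Lemma~\ref{rankone}(a), we can fix a bounded number $b_0$ such that every non-abelian simple section of a $\gc_k$-group either has order at most $b_0$ or belongs to $\cR$. We call such a section \emph{small} if its order is at most $b_0$, and \emph{large} otherwise. By \cite[Theorem A]{DNT}, only nine non-abelian simple groups $S$ have $g(S)=1$. So, increasing $b_0$, we may assume that each large $S$ satisfies Lemma~\ref{rankone} and has $g(S)\ge2$. Note that Theorem~\ref{perm} applies, with bounded $a$, to every permutation group that is a section of a $\gc_k$-group.

\begin{pro}\label{number}
A $\gc_k$-group $G$ has a bounded number of non-abelian composition factors.
\end{pro}

\begin{proof}
We may assume that $G\neq1$ has trivial solvable radical. Let $N=S_1\times\dots\times S_t$ be its socle. As the groups $\Out(S_i)$ are solvable, it is enough to bound $t$.

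Suppose that exactly $n$ of the factors are isomorphic to a given group $S$, and let $P$ be the permutation group induced by $G$ on them. Some non-linear $\theta\in\Irr(S)$ extends to $\Aut(S)$ (see \cite{BCLP}). For a non-empty set $\Delta$ of these $n$ factors, let $\theta_\Delta\in\Irr(N)$ have component $\theta$ on the members of $\Delta$ and $1$ elsewhere. By tensor induction, $\theta_\Delta$ extends to its inertia group. So it lies under an irreducible character of degree $\theta(1)^{|\Delta|}|P:P_\Delta|$. Lemma~\ref{basic}(b) and Theorem~\ref{perm} give
$$2^{n/a}-1\le kn\,\tau(|P|),\qquad|P|\le2^{an}.$$
Since $\tau(x)=O_\eps(x^\eps)$, it follows that $n$ is bounded.

In particular, the number of small factors is bounded. Factoring out the centralizer of the product of the large ones, we may assume that all the $S_i$ are large. By Lemma~\ref{rankone}(b) and tensor induction, the product of their Steinberg characters extends to a rational-valued $\chi\in\Irr(G)$. The map $\psi\mapsto\chi\psi$ is injective on $\Irr(G/N)$ and commutes with $\cG$. Hence $G/N$ has at most $k$ Galois orbits of irreducible characters of each degree, \emph{including degree $1$}.

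Let $G_0=\bigcap_i\bN_G(S_i)$. By the second paragraph, $G/G_0$ is a subdirect product of groups of order at most $b$. So $G_0$ is an intersection of kernels of index at most $b$ of irreducible characters of $G/N$. These characters have degree at most $b$, so they have at most $kb$ distinct kernels. Thus $|G:G_0|$ is bounded.

The group $G_0/N$ is abelian by Lemma~\ref{rankone}(a), and its irreducible characters lie under characters of $G/N$ of degree at most $|G:G_0|$. They therefore form a bounded number of Galois orbits; that is, $G_0/N$ has a bounded number of cyclic subgroups. Hence the composition length $\ell$ of $G_0/N$ is bounded, and so is $\tau(|G:N|)$.

For each $i$, choose $\alpha_i,\beta_i\in\Irr(S_i)$ of the same degree that are not Galois conjugate. Let $J_i\ge N$ be the stabilizer in $G_0$ of the Galois orbit of $\alpha_i$. There is a set $I$ of at most $\ell$ indices with $\bigcap_{i\in I}J_i=\bigcap_{i=1}^tJ_i$. Consider the characters $\gamma_1\times\dots\times\gamma_t$ with $\gamma_i=\alpha_i$ for $i\in I$ and $\gamma_i\in\{\alpha_i,\beta_i\}$ for $i\notin I$. They all have the same degree. If $(h,\sigma)\in G_0\times\cG$ maps one of them to another, then $h$ lies in $J_i$ for all $i\in I$, hence for all $i$, and so the two characters coincide. Lemma~\ref{basic}(b) now yields
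$$2^{t-\ell}\le|G:G_0|\,k\,\tau(|G:N|),$$
and $t$ is bounded.
\end{proof}

Let $\cE$ be the class of groups $Y$ such that $Y'/\bZ(Y')$ is a direct product of large simple groups, the empty product being allowed. Normal subgroups and subdirect products of direct products of non-abelian simple groups are again such direct products. So $\cE$ is closed under normal subgroups and subdirect products.

We say that $Y$ has \emph{length at most $\ell$} if it has a subnormal series with at most $\ell$ factors, each of them cyclic or simple. This property passes to subnormal subgroups, and it implies that $|\Hom(Y,C_x)|\le x^\ell$ for every positive integer $x$.

\begin{thm}\label{irreducible}
Let $V$ be an irreducible $k$-module for $H$. Then $H$ has bounded length, and it has a normal subgroup of bounded index that belongs to $\cE$.
\end{thm}

\begin{proof}
We use the notation from the beginning of this section. Now $P$ is transitive, and we write $W,X,e,\dots$ for $W_1,X_1,e_1,\dots$. We call a component $L_i$ of $A$ small or large according as $L_i/\bZ(L_i)$ is.

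\medskip
We first show that $e$ is bounded. For $0\ne v\in W$ we have $|H:H_v|=n|X:X_v|$. Two such vectors are conjugate under $H\times\cG$ only if they are conjugate under $X\times\cG$. So, by Lemma~\ref{basic}(c), the non-zero vectors of $W$ with a given $X$-orbit length form at most $k$ orbits under $X\times\cG$. Summing over the possible lengths, we get
$$Q^e\le kp|X|^2 .$$
On the other hand, Lemma~\ref{prim}(a) gives
$$|X|\le mQ\,\beta(e)\,t!\prod_i|\Aut(L_i)| .$$
Here $t\le\log e$, and $|\Aut(L_i)|$ is bounded if $L_i$ is small. If $L_i$ is large, then $|\Aut(L_i)|\le Q^{8\log(2e+1)}$ by Lemma~\ref{prim}(b) and Lemma~\ref{rankone}(a) and (d). Thus $|X|\le Q^{b(1+\log e)^2}$. It follows that
$$e\le\log k+1+2b(1+\log e)^2,$$
so $e$ is bounded.

\medskip
Next we show that $n$ is bounded. It suffices to prove that $s\le(2\nu)^{b}$ once $n$ exceeds some bounded number. Indeed, Proposition~\ref{count} with $\eps=1/(2b)$ then bounds $\nu$, and \eqref{lower} bounds $n$. If $e=1$, then $s=|P|$ and we are done by \eqref{lower}. Assume that $e\ge2$.

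Let $R$ be the solvable radical of $B$, so that $M\le R$. The image of $R$ in $X$ is a solvable normal subgroup, so its intersection with $A$ centralizes $E$. By Lemma~\ref{prim}(a), this image has order at most $m\beta(e)$ modulo $U$. Hence $|R:M|\le(m\beta(e))^n$.

By Proposition~\ref{number}, the socle of $B/R$ has a bounded number of simple factors. Each of them is a section of $\GL_e(Q)$, and $|\Aut(S)|\le|S|^2$ for every simple group $S$. So $|B:R|\le Q^{b_1}$. Since $m\le2Q^{1/2}$ and $|P|\le2^{an}$, for $n\ge4b_1$ we obtain
\begin{equation}\label{sbound}
s\le2^{b_2n}Q^{3n/4}.
\end{equation}
The group $\prod_j\F_j^\times$ is normalized by $H$, and it contains $M$ and the scalars induced by $\cG$. So the orbits of $H\times\cG$ on $V$ have length at most $sQ^n$. As $|\Omega|\ge|V|/2\ge Q^{2n}/2$, we get
$$2\nu\ge Q^n/s\ge2^{-b_2n}Q^{n/4}.$$
Together with \eqref{lower}, this gives $Q^{n/4}\le(2\nu)^{1+ab_2}$. Substituting in \eqref{sbound} and using \eqref{lower} again, we have $s\le(2\nu)^b$, as wanted.

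\medskip
It remains to describe $X$. The group $X/\bC_A(F)$ has the normal subgroup $A/\bC_A(F)$, of bounded order and with cyclic factor group. The centralizer of this normal subgroup is central-by-cyclic, hence abelian, and it has bounded index. Let $X^0$ consist of the elements of $X$ that map into this centralizer, normalize every component of $A$ and centralize the small ones. Then $X^0$ is normal in $X$, of bounded index.

Let $E_1$ be the product of the large components. Consider the natural map
$$X^0\longrightarrow X/\bC_A(F)\times\prod_{L_i\text{ large}}\Out(L_i).$$
Its image is abelian of bounded rank, by Lemma~\ref{rankone}(a). Its kernel lies in $E_1\bC_A(FE)=E_1U$, and $E_1U/U$ is a direct product of a bounded number of large simple groups. It follows that $X^0\in\cE$ and that $X$ has bounded length.

The subgroup $\{h\in B\mid h|_{W_j}\in X_j^0\text{ for all }j\}$ is normal in $H$ and has bounded index. It is a subdirect product of normal subgroups of the $X_j^0$, so it belongs to $\cE$. Finally, the kernels of the actions of $B$ on the subspaces $W_1\oplus\dots\oplus W_j$ form a series whose factors are isomorphic to subnormal subgroups of $X$. So $H$ has bounded length.
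\end{proof}

We can now prove the first two main results.

\begin{proof}[Proof of Theorem A]
We may assume that $k\ge2$ and that $G$ is not nilpotent. Take $M_1,\dots,M_u$ as in Lemma~\ref{socle}, and put $C_i=\bC_G(M_i)$. We claim that $G/C_i$ has bounded length and has a normal subgroup $K_i/C_i\in\cE$ of index at most $b$.

If $M_i$ is abelian, this is Theorem~\ref{irreducible}. Otherwise $M_i\cong S^t$, with $t$ bounded by Proposition~\ref{number}. If $S$ is small, then $|G/C_i|$ is bounded. If $S$ is large, the claim follows from Lemma~\ref{rankone}(a), taking for $K_i$ the kernel of the action of $G$ on the $t$ factors.

Let $K=\bigcap_iK_i$. As $\bF(G)=\bigcap_iC_i$, the group $H=K/\bF(G)$ belongs to $\cE$. By Propositions~\ref{factors} and~\ref{number}, the simple factors of $H'/\bZ(H')$ are as stated. We still have to bound $|G:K|$, although we have not bounded $u$.

Let $G/L$ be the factor group $M_1\rtimes G/C_1$ if $M_1$ is abelian, and $G/C_1$ otherwise. It is non-abelian and has a unique minimal normal subgroup, so there is a non-linear $\chi\in\Irr(G)$ with kernel $L$. Put $x=b!$. For every linear character $\lambda$ of $G$, the character $\chi\lambda$ is irreducible of degree $\chi(1)$, and it restricts to $L$ as $\chi(1)\lambda_L$. Hence the restrictions $\lambda_L$ form at most $k$ Galois orbits. The number of $\lambda$ with $\lambda^x=1$ is therefore at most
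$$kx\,|\Hom(G/L,C_x)|=kx\,|\Hom(G/C_1,C_x)|,$$
where $C_x$ denotes the cyclic group of order $x$. This is bounded, as $G/C_1$ has bounded length.

Now $K$ is an intersection of kernels of irreducible characters, each kernel being of index at most $b$. The linear characters involved satisfy $\lambda^x=1$. The non-linear ones have degree at most $b$, so they have at most $kb$ distinct kernels. Thus $K$ is the intersection of a bounded number of subgroups of index at most $b$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We may assume that $G$ is not nilpotent. By Lemma~\ref{socle}, $H=G/\bF(G)$ has a $k$-module. The corresponding subgroup $M$ is metabelian of rank at most $2n$, so (a) follows from Theorem~\ref{solvable}. The preimage of $M$ in $G$ is normal and has Fitting height at most $3$, which gives (b).

A solvable group $Y\neq1$ acts completely reducibly on $\bF(Y)/\Phi(Y)$, with kernel $\bF(Y)$, and the irreducible summands have dimension at most $\log|Y|$. A solvable irreducible linear group of degree $d$ has derived length $O(1+\log d)$ (\cite[Section 3]{MW}). So $Y$ has Fitting height $O(1+\log\log|Y|)$. Applying this to $G/\bF_3(G)$, we get (c).

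To see that the bounds are best possible, let $G_h$ be the iterated wreath product of $h\ge3$ copies of $\Sym(3)$, acting on $3^h$ points. Then $g(G_h)\le k$, where $k=|G_h|=6^{(3^h-1)/2}$. Since $G_h/\bF_2(G_h)\cong G_{h-1}$, the Fitting height of $G_h$ is $2h\ge\log\log k$, and
$$|G_h:\bF_3(G_h)|\ge|G_{h-2}|\ge k^{1/13}.\qedhere$$
\end{proof}

\section{Examples}

We first justify the remarks made after Theorems A and B.

If $S\in\cR$ has characteristic $r$, then Lemma~\ref{rankone}(c) shows that $g(S)\le c\,\tau(|S|_{r'})$ for an absolute constant $c$. By sieve methods, there are infinitely many primes $p$ for which the number of prime factors of $p^2-1$, counted with multiplicity, is less than an absolute constant (see \cite{AST}). For these primes, $g(\PSL_2(p))$ is uniformly bounded.

If $r=2^p-1$ is prime, let $G={\rm A\Gamma L}_1(2^p)$. Its non-linear irreducible characters form one Galois orbit of degree $p$ and two of degree $r$. So $g(G)=2$, while $G/\bF(G)\cong C_r\rtimes C_p$ has no abelian subgroup of index less than $p$.

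We also note that the index in Theorem~A is not polynomially bounded in general. For $G=\Sym(n)$ with $n$ large, this index is $n!$, while $g(G)\le|\Irr(G)|=2^{O(\sqrt n)}$.

\begin{proof}[Proof of Theorem C]
Let $D$ be the quaternion division algebra over $\Q_5$. Let $v$ be its valuation, normalized by $v(5)=2$, with valuation ring $\mathcal O$ and maximal ideal $\fp$. Let $D_0$ be the space of elements of reduced trace $0$. The group $\SL_1(D)$ of elements of reduced norm $1$ is $P\rtimes\langle\zeta\rangle$, where $P=\SL_1(D)\cap(1+\fp)$ and $\zeta$ has order $6$. Put
$$\Gamma=\SL_1(D)/\{\pm1\}\cong P\rtimes C_3 .$$
The $5$-adic logarithm maps $P$ bijectively onto the Lie lattice $L=D_0\cap\fp$, and $P$ is a torsion-free analytic pro-$5$ group of dimension $3$. Its Lie algebra $D_0$ is perfect, so $P$ is not solvable. Hence the finite continuous factor groups of $\Gamma$, which have odd order, have unbounded derived length. We show that $\Gamma$ has at most two Galois orbits of continuous irreducible characters of each degree greater than $1$. By \cite{DY}, the factor groups $G$ of derived length greater than $3$ then have $g(G)=2$.

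The orbit method holds for torsion-free $p$-adic analytic pro-$p$ groups of dimension less than $p$ (\cite{GS}). That is, the irreducible characters of $P$ correspond bijectively to the $P$-orbits $\Sigma$ on the Pontryagin dual of $L$, by
$$\theta(\exp y)=|\Sigma|^{-1/2}\sum_{\omega\in\Sigma}\omega(y).$$
Moreover, for $\omega\in\Sigma$, the length $|\Sigma|$ is the index in $L$ of the radical $\{y\in L\mid\omega([y,L])=1\}$.

Fix an additive character $\psi$ of $\Q_5$ with kernel $\Z_5$. The pairing $(x,y)\mapsto\psi({\rm Trd}(xy)/5)$ identifies the dual of $L$ with $D_0/(D_0\cap\mathcal O)$. To see this, write $D=\Q_5\langle i,j\rangle$, where $i^2=2$, $j^2=5$ and $ij=-ji$, and use the orthogonal basis $5i,j,ij$ of $L$. Let $\theta_x\in\Irr(P)$ be the character given by $x\in D_0$. Its Galois conjugates are the $\theta_{ux}$ with $u\in\Z_5^\times$, and the radical for $x$ is $\{y\in L\mid[x,y]\in\mathcal O\}$.

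Let $v(x)=-n<0$. We have $D_0=\Q_5x\oplus x^\perp$, where $x^\perp$ consists of the elements that anticommute with $x$. The two projections are $y\mapsto(y\pm xyx^{-1})/2$, so they preserve $L$. As $[x,y]=2xy$ for $y\in x^\perp$, it follows that
$$\theta_x(1)^2=|x^\perp\cap\fp:x^\perp\cap\fp^n| .$$
Now $x^\perp$ is a one-dimensional space over the field $\Q_5(x)$. If $n$ is even, this field is unramified and the non-zero elements of $x^\perp$ have odd valuation, so the index is $5^n$. If $n$ is odd, the field is ramified and the index is $5^{n-1}$. Thus
$$\theta_x(1)=5^{\lfloor n/2\rfloor}.$$

Suppose that $x'\in D_0$ also has valuation $-n$, and that $x'^2=u^2x^2$ for some $u\in\Z_5^\times$. By the Skolem--Noether theorem, $x'$ is conjugate to $ux$ in $D^\times$. The norms from $\Q_5(x)^\times$ form a subgroup of index $2$ in $\Q_5^\times$. The reduced norm of a non-zero element of $x^\perp$ lies outside this subgroup, because the norm form of $D$ is anisotropic and $-1$ is a square in $\Q_5$. So every element of $D^\times$ is the product of an element that sends $x$ to $\pm x$ and an element of $\SL_1(D)$. Hence $x'$ is $\Gamma$-conjugate to $\pm ux$.

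The element $x^2\in\Q_5$ is a non-square of $5$-adic valuation $-n$. So it lies in one of two square classes if $n$ is odd, and in a single square class if $n$ is even. Therefore the characters $\theta_x$ with $v(x)=-n$ form at most two $(\Gamma\times\cG)$-orbits if $n$ is odd, and a single one if $n$ is even.

Let $n$ be odd. Then $P$ acts trivially on $\fp^{-n}/\fp^{-n+1}$, while $\zeta$ acts without non-zero fixed points. So $\theta_x$ is not $\Gamma$-invariant, and it induces irreducibly to $\Gamma$. This gives at most two Galois orbits, of degree $3\cdot5^{(n-1)/2}$.

Let $n$ be even. Then we may take $x\in\Q_5(\zeta)$, so $\theta_x$ is $\Gamma$-invariant. It has three extensions $\hat\theta$, $\hat\theta\mu$ and $\hat\theta\mu^2$ to $\Gamma$. Here $\mu$ generates $\Irr(\Gamma/P)$, and $\hat\theta$ is the unique extension whose determinantal order is a power of $5$ (\cite[(6.28)]{Is}). A Galois automorphism that fixes the $5$-power roots of unity and inverts $\mu$ fixes $\hat\theta$, and so it interchanges the other two extensions. This gives two Galois orbits, of degree $5^{n/2}$.

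The remaining irreducible characters of $\Gamma$ are the linear characters of $\Gamma/P$. Different values of $n$ give different degrees, and the theorem follows.
\end{proof}

\end{document}
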